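# The interpolation theorem for eigenvarieties, by writing down the graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Johansson–Newton interpolation theorem for extended eigenvarieties, including its assertions on finiteness, properness and closed immersions. We define the graph of the desired morphism by equating Hecke operators in a fibre product. The identity $B\otimes_R R/I=B/IB$ shows that this graph is a closed subspace of the source, and the hypothesis says that it contains the classical points.

## 1. The theorem

An *affinoid* will mean $\operatorname{Spa}(A,A^+)$, where $A$ is a complete Tate ring with a Noetherian ring of definition. A *space* is an adic space covered by open affinoids. The pseudorigid spaces of [JN] are examples. We omit $A^+$ from the notation. Unadorned tensor products are over $\mathbb Z$, and $k(x)$ is the residue field at a point $x$. A *Zariski closed* set is the set underlying a closed adic subspace.

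An *eigenvariety datum* $(Z,\mathcal H,\mathbb T,\psi)$ consists of a space $Z$, a coherent sheaf $\mathcal H$ on $Z$, a commutative ring $\mathbb T$, and a ring homomorphism $\psi:\mathbb T\to\operatorname{End}_{\mathcal O_Z}(\mathcal H)$. Its *eigenvariety* is the finite morphism $\pi:X\to Z$ given over each open affinoid $U=\operatorname{Spa}A$ by

$$
\pi^{-1}(U)=\operatorname{Spa}\big((A\otimes\mathbb T)/I_U\big),\qquad
I_U=\ker\big(A\otimes\mathbb T\to\operatorname{End}_A\mathcal H(U)\big). \tag{1}
$$

These pieces glue because rational localization is flat, and flat base change commutes with images and with $\operatorname{End}$ of a finitely presented module. The classes of the elements $1\otimes t$ define a homomorphism $\phi:\mathbb T\to\mathcal O(X)$.

The fibre of $\mathcal H$ at $z\in U$ is $\mathcal H(z)=\mathcal H(U)\otimes_Ak(z)$. Let $L$ be a field extension of $k(z)$. An eigensystem, that is, a ring homomorphism $\mu:\mathbb T\to L$, *appears in* $\mathcal H(z)$ if for all finite families $c_n\in k(z)$ and $t_n\in\mathbb T$,

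$$
\sum c_n\psi(t_n)=0\ \text{ on }\mathcal H(z)\quad\Longrightarrow\quad\sum c_n\mu(t_n)=0. \tag{2}
$$

This is the definition used in [JN, §3.1], where it is phrased as an inclusion of ideals. It holds whenever $\mathcal H(z)\otimes_{k(z)}L$ contains a nonzero $\mu$-eigenvector, as one sees by applying the relation to that vector.

**Theorem** (Johansson–Newton [JN, Theorem 3.2.1]). *For $m=1,2$, let $(Z_m,\mathcal H_m,\mathbb T_m,\psi_m)$ be an eigenvariety datum, with eigenvariety $(X_m,\pi_m,\phi_m)$. Suppose given*

- *a morphism of adic spaces $j:Z_1\to Z_2$;*
- *a ring homomorphism $\sigma:\mathbb T_2\to\mathbb T_1$;*
- *a subset $X^{cl}\subseteq X_1$ such that, for every $x\in X^{cl}$, the eigensystem $t\mapsto\phi_1(\sigma t)(x)\in k(x)$ appears in $\mathcal H_2(j(\pi_1(x)))$.*

*Let $\overline X\subseteq X_1$ be a reduced closed subspace whose underlying set is the Zariski closure of $X^{cl}$. Then there is a unique morphism $i:\overline X\to X_2$ such that*

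$$
\pi_2\circ i=j\circ\pi_1|_{\overline X},\qquad
i^*\phi_2(t)=\phi_1(\sigma t)|_{\overline X}\quad(t\in\mathbb T_2). \tag{3}
$$

*Moreover:*

*(a) If $j$ is finite, proper, or partially proper, then $i$ has the same property.*

*(b) If $j$ is a closed immersion and $\sigma$ is surjective, then $i$ is a closed immersion.*

The statement in [JN] is the case where the $Z_m$ are pseudorigid, the $\mathbb T_m$ are $\mathbb Z_p$-algebras, and $X^{cl}$ consists of maximal points. There $\overline X$ is the Zariski closure with its induced reduced structure.

## 2. Earlier proofs, and what is new

Chenevier [Ch] introduced interpolation theorems of this kind to construct a $p$-adic Jacquet–Langlands correspondence. Bellaïche and Chenevier [BC, Proposition 7.2.8] compare two eigenvarieties by embedding them locally in an affine space, with Hecke operators as coordinates; see also Ludwig [Lu1, §2.1]. Hansen [Han, Theorems 5.1.2 and 5.1.6] treats more general data, assuming a divisibility of characteristic polynomials. These arguments need the classical points to accumulate or to be very Zariski dense. Hattori [Hat, §2] adapts [BC] to turn a family of eigensystems on a reduced rigid space into a morphism to an eigenvariety.

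Johansson and Newton removed the accumulation hypothesis by using Zariski density globally. Their theorem is the form in current use (see [Lu2], [BGW]), and their proof is the simplest earlier one I know. It constructs three auxiliary eigenvarieties:

1. the eigenvariety of $\mathcal H_1$ with the action of $\mathbb T_2$, to reduce to $\sigma=\mathrm{id}$;
2. the eigenvariety of $j^*\mathcal H_2$, to reduce to $j=\mathrm{id}$;
3. the eigenvariety of $\mathcal H_1\oplus j^*\mathcal H_2$, which contains the other two.

It also uses the fact that eigenvarieties commute with base change up to nilpotents, and the resulting classification of their points [JN, 3.1.2, 3.1.4, 3.1.5].

**What is new here is the proof.** It has no reduction steps and no auxiliary eigenvarieties. The three results just listed are neither cited nor reproved in it, because the only comparison needed between a sheaf and its fibres is that an operator killing a module also kills its fibres. Existence, uniqueness, (a) and (b) all come from one closed subspace of a fibre product. That subspace is also the largest one, reduced or not, on which the transfer exists (§5).

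I take from [BC] the use of Hecke operators as coordinates, and from [JN] the idea of applying Zariski density once, globally. Constructing a morphism from its graph is a standard device in algebraic geometry.

## 3. Background on adic spaces

Besides the usual theory of coherent sheaves, we use four general facts, none of which concerns eigenvarieties. For the first three see [Hu, §§1.2–1.4 and 1.10]. There is a summary of coherent sheaves and finite morphisms in [Lo, §2].

**(F1) Finite morphisms.** The spaces finite over $\operatorname{Spa}A$ are the $\operatorname{Spa}D$, where $D$ is a finite $A$-algebra and $D^+$ is the integral closure of the image of $A^+$. Their base changes exist and are given by
$$\operatorname{Spa}B\times_{\operatorname{Spa}A}\operatorname{Spa}D=\operatorname{Spa}(B\otimes_AD).$$
A finite morphism is a closed immersion if the maps $A\to D$ are surjective over an affinoid cover of the target.

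**(F2) Zero loci.** Any family of global functions $g_\alpha$ on a space cuts out a closed subspace, which meets an open affinoid $\operatorname{Spa}B$ in $\operatorname{Spa}(B/(g_\alpha)_\alpha)$. A morphism factors through it exactly when every $g_\alpha$ pulls back to zero, and the factorization is then unique. The family may be infinite: each $B$ is Noetherian, so the ideal sheaf it generates is coherent.

**(F3) Permanence.** Closed immersions are finite, finite morphisms are proper, and proper morphisms are partially proper. Each of these classes of morphisms of spaces is stable under composition and base change.

**(F4) Reduced subspaces.** Let $Y,Y'$ be closed subspaces of a space, with $Y$ reduced. If $Y\subseteq Y'$ as sets, then $Y$ is a closed subspace of $Y'$.

For completeness, the appendix gives the standard proof of (F4).

## 4. Proof of the theorem

Put $f=j\circ\pi_1:X_1\to Z_2$ and $\lambda=\phi_1\circ\sigma:\mathbb T_2\to\mathcal O(X_1)$. Let

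$$
\Gamma\subseteq X_1\times_{Z_2}X_2
$$

be the closed subspace cut out by the equations $\mathrm{pr}_1^*\lambda(t)=\mathrm{pr}_2^*\phi_2(t)$ for $t\in\mathbb T_2$. Write $p_m:\Gamma\to X_m$ for the projections.

**The map $p_1$ is a closed immersion.** Take open affinoids $U=\operatorname{Spa}A\subseteq Z_2$ and $V=\operatorname{Spa}B\subseteq f^{-1}(U)$. Such $V$ cover $X_1$. Let $R=A\otimes\mathbb T_2$, and let $I\subseteq R$ be the annihilator of $\mathcal H_2(U)$, so that $\pi_2^{-1}(U)=\operatorname{Spa}(R/I)$ by (1). Make $B$ an $R$-algebra by

$$
\theta:R\to B,\qquad a\otimes t\mapsto f^*(a)\,\lambda(t).
$$

Over $V$, the fibre product has ring $B\otimes_AR/I$. The equations of $\Gamma$ identify the two actions of $\mathbb T_2$ on this ring, which turns $\otimes_A$ into $\otimes_R$. Hence

$$
p_1^{-1}(V)=\operatorname{Spa}(B\otimes_RR/I)=\operatorname{Spa}\big(B/\theta(I)B\big). \tag{4}
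$$

So $p_1$ identifies $\Gamma$ with a closed subspace of $X_1$.

**This subspace contains $X^{cl}$.** Let $x\in X^{cl}\cap V$ and $z=f(x)$. Any $r=\sum a_n\otimes t_n\in I$ kills $\mathcal H_2(U)$, so $\sum a_n(z)\psi_2(t_n)$ kills $\mathcal H_2(z)$. By the hypothesis and (2),

$$
\theta(r)(x)=\sum a_n(z)\,\lambda(t_n)(x)=0.
$$

Thus $x\in p_1(\Gamma)$ by (4).

**Existence and uniqueness.** By the definition of $\Gamma$, a morphism $i$ satisfying (3) is the same thing as a lift of the inclusion $\overline X\hookrightarrow X_1$ through $p_1$. The set $p_1(\Gamma)$ is Zariski closed and contains $X^{cl}$, so it contains $\overline X$. By (F4) the lift exists and is a closed immersion. It is unique because $p_1$ is a closed immersion. The morphism $i$ is the composite

$$
\overline X\hookrightarrow\Gamma\xrightarrow{\ p_2\ }X_2 .
$$

It therefore suffices to prove (a) and (b) for $p_2$.

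**Proof of (a).** Since $\pi_1$ is finite, $f$ inherits each of the three properties from $j$. The map $p_2$ is a closed immersion followed by a base change of $f$, so it inherits them too, by (F3).

**Proof of (b).** Here $f$ and $p_2$ are finite, and we may take $V=f^{-1}(U)$. Then $\theta$ is the composite

$$
A\otimes\mathbb T_2\longrightarrow\mathcal O(j^{-1}U)\otimes\mathbb T_1\longrightarrow B.
$$

The first map is surjective by hypothesis, and the second by (1). Hence $R/I\to B\otimes_RR/I$ is surjective. By (4), this is the ring map of $p_2$ over $\pi_2^{-1}(U)$. These affinoids cover $X_2$, so $p_2$ is a closed immersion by (F1). ∎

## 5. A complement: the exact domain of the transfer

This section is not needed for the theorem. The construction of $\Gamma$ does not involve $X^{cl}$, and it gives a sharper statement.

**Proposition.** *Given $j$ and $\sigma$, regard $\Gamma$ as a closed subspace of $X_1$.*

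1. *Let $g:Y\to X_1$ be a morphism of spaces, with $Y$ not necessarily reduced. There is a morphism $h:Y\to X_2$ with $\pi_2h=fg$ and $h^*\phi_2=g^*\lambda$ if and only if $g$ factors through $\Gamma$. In that case $h$ is unique.*
2. *A point $x\in X_1$ lies in $\Gamma$ if and only if $t\mapsto\lambda(t)(x)$ appears in $\mathcal H_2(f(x))$.*

*Proof.* Part 1 is the universal property of $\Gamma$, together with the fact that $p_1$ is a closed immersion. The "if" direction of part 2 was proved in §4.

Conversely, let $x\in\Gamma\cap V$ and $z=f(x)$. By (4), $\theta$ induces a homomorphism $R/I\to k(x)$. The $R/I$-module $M=\mathcal H_2(U)$ is finite and faithful, so it has full support. Hence $N=M\otimes_{R/I}k(x)$ is nonzero by Nakayama's lemma. The natural map $\mathcal H_2(z)\to N$ is $k(z)$-linear, its image spans $N$ over $k(x)$, and it intertwines $\psi_2(t)$ with the scalar $\lambda(t)(x)$. If $\sum c_n\psi_2(t_n)$ kills $\mathcal H_2(z)$, then the scalar $\sum c_n\lambda(t_n)(x)$ kills $N$, so it is zero. This is (2). ∎

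**Example.** The following shows why the earlier proof has to control nilpotents and this one does not. Let $Z_2=\operatorname{Spa}\mathbb Q_p\langle a\rangle$, and let $j$ be the inclusion of the point $a=0$. Take $\mathbb T_1=\mathbb T_2=\mathbb Z_p[t]$ and $\sigma=\mathrm{id}$. Let $t$ act on $\mathcal H_2=\mathcal O^2$ by $\operatorname{diag}(0,a)$, and on $\mathcal H_1=\mathbb Q_p^2$ by a nonzero nilpotent matrix.

Then $X_2$ is the curve $t(t-a)=0$, and $\Gamma=X_1=\operatorname{Spa}\mathbb Q_p[t]/(t^2)$ is its fibre at $a=0$. But $t$ acts by zero on $j^*\mathcal H_2$. So the eigenvariety of $j^*\mathcal H_2$ is a reduced point, and the transfer $X_1\to X_2$ does not factor through it. The discrepancy comes from forming the Hecke algebra again after base change, which §4 never does.

## Appendix: proof of (F4)

The local equations of $Y'$ vanish at every point of the reduced space $Y$. So it suffices to show that a function vanishing at every point of an affinoid $\operatorname{Spa}(B,B^+)$ is nilpotent. For this we show that every prime $\mathfrak p\subset B$ is the support of a point.

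Choose a Noetherian ring of definition $B_0$ containing a topologically nilpotent unit $\varpi$ of $B$. Then $B=B_0[1/\varpi]$. The ring $B_0$ is $\varpi$-adically complete, so $\varpi$ lies in its Jacobson radical. Localize the image of $B_0$ in $B/\mathfrak p$ at a maximal ideal. The result is a Noetherian local domain in which $\varpi$ is a nonzero nonunit.

Every Noetherian local domain that is not a field is dominated by a discrete valuation ring of its fraction field [EGA II, 7.1.7]. We obtain a rank one valuation on $B$ with support $\mathfrak p$, such that $|B_0|\le1$ and $0<|\varpi|<1$. These inequalities make it continuous. A continuous rank one valuation is at most $1$ on power-bounded elements, and hence on $B^+$. So it is a point of $\operatorname{Spa}(B,B^+)$. ∎

## References

- **[BC]** J. Bellaïche and G. Chenevier, *Families of Galois representations and Selmer groups*, Astérisque 324 (2009).
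- **[BGW]** D. Barrera Salazar, A. Graham and C. Williams, *On $p$-refined Friedberg–Jacquet integrals and the classical symplectic locus in the $\mathrm{GL}_{2n}$ eigenvariety*, arXiv:2308.02649.
- **[Ch]** G. Chenevier, *Une correspondance de Jacquet–Langlands $p$-adique*, Duke Math. J. 126 (2005), 161–194.
- **[EGA II]** A. Grothendieck, *Éléments de géométrie algébrique II*, Publ. Math. IHÉS 8 (1961).
- **[Han]** D. Hansen, *Universal eigenvarieties, trianguline Galois representations, and $p$-adic Langlands functoriality*, with an appendix by J. Newton, J. reine angew. Math. 730 (2017), 1–64.
- **[Hat]** S. Hattori, *On a properness of the Hilbert eigenvariety at integral weights: the case of quadratic residue fields*, arXiv:1601.00775.
- **[Hu]** R. Huber, *Étale cohomology of rigid analytic varieties and adic spaces*, Aspects of Mathematics E30, Vieweg, 1996.
- **[JN]** C. Johansson and J. Newton, *Irreducible components of extended eigenvarieties and interpolating Langlands functoriality*, Math. Res. Lett. 26 (2019), 159–201; arXiv:1703.03568.
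- **[Lo]** J. N. P. Lourenço, *The Riemannian Hebbarkeitssätze for pseudorigid spaces*, arXiv:1711.06903.
- **[Lu1]** J. Ludwig, *A $p$-adic Labesse–Langlands transfer*, arXiv:1412.4140.
- **[Lu2]** J. Ludwig, *Spectral theory and the Eigenvariety machine*, arXiv:2407.18073.
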